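\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\SN}{\mathcal{S}^N}

\title{A short existence proof for degenerate elliptic Dirichlet problems with a singular nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Birindelli and Galise on existence and uniqueness of positive viscosity solutions of $F(D^2u)+p(x)u^{-\gamma}=0$ in uniformly convex domains, with zero boundary data. The equation is rewritten in a continuous form for which $0$ is a subsolution and positivity is automatic. Only one barrier is then needed, and it is an explicit function of the distance to the boundary.
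\end{abstract}

\section{Introduction}

This note concerns positive viscosity solutions of
\begin{equation}\label{pb}
\left\{\begin{array}{cl}
F(D^2u)+p(x)u^{-\gamma}=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$},
\end{array}\right.
\end{equation}
with $\gamma>0$, in a bounded domain $\Omega\subset\RN$.

The semilinear theory goes back to Crandall, Rabinowitz and Tartar \cite{CRT} and to Lazer and McKenna \cite{LM}. Fully nonlinear uniformly elliptic operators were treated by Felmer, Quaas and Sirakov \cite{FQS}, and operators that degenerate with the gradient by Ndaw \cite{N}. Birindelli and Galise \cite{BG} solved \eqref{pb} without uniform ellipticity, in the following setting.

\smallskip
\noindent
The operator $F$ is continuous on the space $\SN$ of real symmetric $N\times N$ matrices, and satisfies
\begin{equation}\label{H1}\tag{H1}
F(X)\leq F(Y)\quad\text{whenever $X\leq Y$}
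\end{equation}
and, for some integer $1\leq k<N$,
\begin{equation}\label{H2}\tag{H2}
\Pmk(X)\leq F(X)\leq\Ppk(X)\quad\forall X\in\SN.
\end{equation}
Here $\Pmk(X)$ and $\Ppk(X)$ are the sums of the $k$ smallest and of the $k$ largest eigenvalues of $X$. Writing $\delta(x)={\rm dist}(x,\partial\Omega)$, the weight $p\in C(\Omega)$ satisfies
\begin{equation}\label{H3}\tag{H3}
c_1\,\delta(x)^\alpha\leq p(x)\leq c_2\,\delta(x)^\beta\quad\text{in $\Omega$}
\end{equation}
for some $c_1,c_2>0$ and $\alpha\geq\beta$. The domain is called \emph{uniformly convex} if, for some $R>0$ and $\mathcal Y\subset\RN$,
\begin{equation}\label{uc}
\Omega=\bigcap_{y\in\mathcal Y}B_R(y).
\end{equation}
Its boundary need not be smooth.

\medskip
Our purpose is to give a simpler proof of the main result of \cite{BG}.

\begin{theorem}\label{th1}
Let $\Omega$ be uniformly convex, and let \eqref{H1}, \eqref{H2} and \eqref{H3} hold with $\beta>-1$. For every $\gamma>0$, problem \eqref{pb} has exactly one viscosity solution $u\in C(\overline\Omega)$ that is positive in $\Omega$.
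\end{theorem}

We also prove in a few lines the companion result of \cite{BG}, which shows that the condition on $\beta$ cannot be relaxed.

\begin{theorem}\label{th2}
If $\Omega=B_R(0)$, $\beta\leq-1$ and $\gamma>0$, then no positive function is a viscosity supersolution of
$$
\Ppk(D^2u)+\delta(x)^\beta u^{-\gamma}=0\quad\text{in $\Omega$}.
$$
\end{theorem}

The only earlier proof of Theorem \ref{th1} known to us is that of \cite{BG}. It applies Perron's method between two positive barriers. The lower one is built from Stein's regularized distance \cite[Chapter VI]{S} and the estimates on its derivatives. For the upper one, radial equations are integrated, with different formulas according to the sign of $\beta$, and the eigenvalues of the resulting Hessians are ordered. An infimum is then taken over the balls in \eqref{uc}, and it is shown to be continuous, positive, zero on the boundary and a supersolution.

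We keep Perron's method and replace these constructions by two observations. The first is that, with $t^\pm=\max\{\pm t,0\}$, the equation can be written as
\begin{equation}\label{new}
(u^+)^\gamma\,\big(F(D^2u)\big)^-=p(x).
\end{equation}
This equation is continuous and proper for all real values of $u$. The function $0$ is a subsolution, and a nonnegative supersolution cannot vanish in $\Omega$. So there is no lower barrier to construct. The second observation is that the function $w=\delta(2R-\delta)$ is touched from above, at each point of $\Omega$, by a paraboloid $R^2-|x-y|^2$. Every concave power of $w$ is then touched from above by a paraboloid too, and $F$ has to be evaluated only on multiples of the identity. This gives the upper barrier for all $\beta>-1$ at once.

The upper barrier has close antecedents. Barriers attached to the balls in \eqref{uc} come from Birindelli, Galise and Ishii \cite{BGI}. Infima of powers of $R^2-|x-y|^2$ appear in Galise \cite[Section 3]{G} and in \cite{BG}; for $\beta\geq0$ our barrier is a constant multiple of the one in \cite{BG}. The choice of a ball that realizes $\delta$ at a given point is also made in \cite{BG}, and a quadratic polynomial in $\delta$ is used for $C^2$ domains by Li and Li \cite{LL}. Clearing the denominator in a singular equation is a familiar device. The role of the negative part in \eqref{new} is to preserve monotonicity in $u$.

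Section \ref{Sec2} contains examples, the two general facts on viscosity solutions that we quote, and the comparison principle. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{Sec3}. First order terms are added in Section \ref{Sec4}. No result of \cite{BG} is used.

\section{Examples and preliminary results}\label{Sec2}

\subsection{Examples}

Conditions \eqref{H1}-\eqref{H2} hold for ${\rm Tr}(AX)$ when $A$ is an orthogonal projection of rank $k$, and for the sum of the eigenvalues of $X$ in any $k$ prescribed positions; see \cite[Section 2]{BG} for more. The only consequence of \eqref{H2} that we need is
\begin{equation}\label{FI}
F(-tI)=-kt\quad\forall t>0.
\end{equation}

\subsection{Preliminary results}

Let $D\subset\RN$ be bounded and open, and let $G=G(x,r,q,X)$ be continuous on $D\times\R\times\RN\times\SN$ and \emph{proper}, that is, nondecreasing in $r$ and nonincreasing in $X$. An upper semicontinuous function $u$ is a subsolution of $G=0$ if
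$$
G(x,u(x),D\varphi(x),D^2\varphi(x))\leq0
$$
whenever a $C^2$ function $\varphi$ touches $u$ from above at $x\in D$. Supersolutions are lower semicontinuous and satisfy the opposite inequality for $\varphi$ touching from below. For the equation in \eqref{pb}, these definitions are applied to positive functions and to $-F(X)-p(x)r^{-\gamma}$.

We quote two standard results. The first is due to Ishii \cite{I}, in the form of \cite[Theorem 4.1]{CIL}. The second is \cite[Lemma 3.1 and Theorem 3.2]{CIL}, applied to $u(x)-v(y)-\frac j2|x-y|^2$ as $j\to\infty$.

\begin{theorem}[\textbf{Perron's method}]\label{perron}
Suppose that $u\leq v$ in $D$ whenever $u\in USC(\overline D)$ is a subsolution of $G=0$, $v\in LSC(\overline D)$ is a supersolution, and $u\leq0\leq v$ on $\partial D$. Let $\underline u,\overline u\in C(\overline D)$ be a subsolution and a supersolution that vanish on $\partial D$. Then $G=0$ has a solution $u\in C(\overline D)$ with $\underline u\leq u\leq\overline u$.
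\end{theorem}

\begin{theorem}[\textbf{Doubling of variables}]\label{doubling}
Let $u\in USC(\overline D)$ and $v\in LSC(\overline D)$ be a subsolution and a supersolution of $G=0$, with $u\leq v$ on $\partial D$ and $m=\max_{\overline D}(u-v)>0$. Then there are points $x_j,y_j\in D$ converging to a common limit $z\in D$, vectors $q_j$ with $|q_j||x_j-y_j|\to0$, and matrices $X_j\leq Y_j$ such that
$$
u(x_j)-v(y_j)\geq m,\qquad G(x_j,u(x_j),q_j,X_j)\leq0\leq G(y_j,v(y_j),q_j,Y_j).
$$
\end{theorem}

We apply them to the operator of \eqref{new}, which does not depend on $q$:
\begin{equation}\label{G}
G(x,r,X)=(r^+)^\gamma F(X)^--p(x).
\end{equation}
It is continuous on $\Omega\times\R\times\SN$, and it is proper by \eqref{H1}. For $r\leq0$ we have $G=-p(x)<0$. For $r>0$, $G$ has the same sign as $-F(X)-p(x)r^{-\gamma}$: the two differ by the factor $r^\gamma$ if $F(X)\leq0$, and both are negative if $F(X)>0$. Hence
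\begin{equation}\label{equiv}
\text{$G=0$ and the equation in \eqref{pb} have the same positive viscosity solutions.}
\end{equation}

\begin{proposition}[\textbf{Comparison principle}]\label{CP}
Let $G$ be given by \eqref{G} and let $D\subset\Omega$ be open. If $u\in USC(\overline D)$ and $v\in LSC(\overline D)$ are a subsolution and a supersolution of $G=0$ in $D$, and $u\leq v$ on $\partial D$, then $u\leq v$ in $D$.
\end{proposition}

\begin{proof}
Otherwise Theorem \ref{doubling} applies. Since $G(y_j,v(y_j),Y_j)\geq0$, we have $v(y_j)>0$. With $K=\max_{\overline D}u$, it follows that $0<v(y_j)\leq u(x_j)-m<K$, and so $u(x_j)/v(y_j)\geq1+m/K$. Therefore
\begin{equation}\label{chain}
p(x_j)\geq u(x_j)^\gamma F(X_j)^-\geq u(x_j)^\gamma F(Y_j)^-\geq\Big(1+\frac mK\Big)^{\gamma}p(y_j).
\end{equation}
This is impossible for large $j$, because $p(x_j)$ and $p(y_j)$ both tend to $p(z)>0$.
\end{proof}

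\section{Proofs}\label{Sec3}

\begin{proof}[Proof of Theorem \ref{th1}]
Set
$$
w=R^2-(R-\delta)^2,\qquad \theta=\min\{\beta,0\},\qquad \sigma=\frac{1+\theta}{1+\gamma}.
$$
Since $\beta>-1$, we have $0<\sigma<1$. Since $\delta\leq R$, we have $R\delta\leq w\leq2R\delta$, and \eqref{H3} gives $p\leq Cw^\theta$ with $C=c_2R^{\beta-\theta}(2R)^{-\theta}$. Define
$$
\overline u=Mw^\sigma,\qquad\text{where } 2k\sigma M^{1+\gamma}=C.
$$
This function is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. We claim that it is a supersolution of $G=0$.

Fix $x_0\in\Omega$ and a point $z\in\partial\Omega$ nearest to it. As $z\notin\Omega$, by \eqref{uc} there is $y\in\mathcal Y$ with $|z-y|\geq R$. The inclusion $\Omega\subset B_R(y)$ gives $|x-y|\leq R-\delta(x)$ for all $x\in\Omega$, while $|x_0-y|\geq|z-y|-|z-x_0|\geq R-\delta(x_0)$. Thus
$$
w(x)\leq R^2-|x-y|^2\quad\text{in $\Omega$, with equality at $x_0$.}
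$$
Put $\tau=M\sigma w(x_0)^{\sigma-1}>0$. By the concavity of $t\mapsto t^\sigma$,
\begin{equation}\label{touch}
\overline u(x)-\overline u(x_0)\leq\tau\big(w(x)-w(x_0)\big)\leq\tau\big(|x_0-y|^2-|x-y|^2\big)\quad\forall x\in\Omega.
\end{equation}
If $\varphi$ touches $\overline u$ from below at $x_0$, then \eqref{touch} forces $D^2\varphi(x_0)\leq-2\tau I$. By \eqref{H1} and \eqref{FI},
\begin{equation}\label{super}
\overline u(x_0)^\gamma F(D^2\varphi(x_0))^-\geq2k\tau\,\overline u(x_0)^\gamma=2k\sigma M^{1+\gamma}w(x_0)^\theta\geq p(x_0),
\end{equation}
which is the claim.

Since $G(x,0,X)=-p(x)<0$ for all $X$, the function $0$ is a subsolution. Theorem \ref{perron} and Proposition \ref{CP} give a solution $u\in C(\overline\Omega)$ of $G=0$ with $0\leq u\leq\overline u$. If $u$ vanished at some $x_0\in\Omega$, the function $0$ would touch it from below there, and we would get $0\leq G(x_0,0,0)=-p(x_0)$. So $u>0$ in $\Omega$, and $u$ solves \eqref{pb} by \eqref{equiv}. Uniqueness follows from \eqref{equiv} and Proposition \ref{CP}.
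\end{proof}

\begin{remark}
The proof used only the continuity of $F$ and $p$, condition \eqref{H1}, the inequality $F(-tI)\leq-kt$ for $t>0$, and the bounds $0<p\leq c_2\delta^\beta$.
\end{remark}

The boundary estimates of \cite{BG} can also be recovered without a regularized distance. The lower one comes from comparison on interior balls, which are used in a similar way in \cite[Section 3]{G}.

\begin{corollary}
The solution given by Theorem \ref{th1} satisfies
$$
a_1\,\delta^{\frac{\alpha+2}{\gamma+1}}\leq u\leq a_2\,\delta^\sigma\quad\text{in $\Omega$},\qquad \sigma=\frac{\min\{1,1+\beta\}}{1+\gamma},
$$
with positive constants $a_1,a_2$ depending only on $k,R,c_1,c_2,\alpha,\beta,\gamma$.
\end{corollary}

\begin{proof}
The upper bound follows from $u\leq\overline u\leq M(2R\delta)^\sigma$. For the lower bound, fix $x_0\in\Omega$ and let $\rho=\delta(x_0)/2$. In $B_\rho(x_0)$ we have $\rho\leq\delta\leq3\rho$, so $p\geq c\rho^\alpha$ with $c=c_1\min\{1,3^\alpha\}$. Choose $t>0$ with $2kt(t\rho^2)^\gamma=c\rho^\alpha$. By \eqref{FI}, the function $t(\rho^2-|x-x_0|^2)$ is a subsolution of $G=0$ in this ball. Proposition \ref{CP} yields
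\[
u(x_0)\geq t\rho^2=\Big(\frac{c}{2k}\,\rho^{\alpha+2}\Big)^{\frac1{1+\gamma}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $u$ is a positive supersolution. For $\varepsilon>0$ let $\varphi(x)=\varepsilon\log(1-|x|^2/R^2)\leq0$. The function $u-\varphi$ is lower semicontinuous and tends to $+\infty$ at $\partial\Omega$. It therefore attains its minimum at some $x\in\Omega$, and $u(x)\leq u(x)-\varphi(x)\leq u(0)$. At this point
$$
D\varphi=-\tau x,\qquad D^2\varphi=-\tau I-\frac{\tau^2}{\varepsilon}\,x\otimes x,\qquad\text{where }\tau=\frac{2\varepsilon}{R^2-|x|^2}\leq\frac{2\varepsilon}{R\,\delta(x)}.
$$
As $k<N$, we have $\Ppk(D^2\varphi)=-k\tau$. The supersolution inequality and $\beta\leq-1$ give
\begin{equation}\label{non}
u(0)^{-\gamma}\leq u(x)^{-\gamma}\leq k\tau\,\delta(x)^{-\beta}\leq2k\varepsilon R^{-\beta-2},
\end{equation}
which is false for small $\varepsilon$.
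\end{proof}

\section{Generalizations}\label{Sec4}

The same arguments apply to the problem
\begin{equation}\label{pbH}
\left\{\begin{array}{cl}
F(D^2u)+H(x,Du)+p(x)u^{-\gamma}=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$},
\end{array}\right.
\end{equation}
considered in \cite[Section 4]{BG}. Here $H\in C(\Omega\times\RN)$ and, for some $b\geq0$ and some modulus of continuity $\omega$,
\begin{equation}\label{H4}\tag{H4}
|H(x,q)|\leq b|q|,\qquad |H(x,q)-H(y,q)|\leq\omega\big(|x-y|(1+|q|)\big)
\end{equation}
for all $x,y\in\Omega$ and $q\in\RN$. The following result is due to \cite{BG}.

\begin{theorem}
In addition to the hypotheses of Theorem \ref{th1}, assume \eqref{H4} and $bR<k$. Then \eqref{pbH} has exactly one viscosity solution $u\in C(\overline\Omega)$ that is positive in $\Omega$.
\end{theorem}

\begin{proof}
Take $G=(r^+)^\gamma\big(F(X)+H(x,q)\big)^--p(x)$. As before, $G$ is continuous, proper and negative for $r\leq0$, and the analogue of \eqref{equiv} holds. Since $t\mapsto t^-$ is nonincreasing and $1$-Lipschitz, \eqref{chain} becomes
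$$
p(x_j)\geq\Big(1+\frac mK\Big)^\gamma p(y_j)-K^\gamma\omega\big(|x_j-y_j|(1+|q_j|)\big).
$$
The last term tends to $0$, so the comparison principle holds. In the barrier argument, \eqref{touch} also gives $|D\varphi(x_0)|=2\tau|x_0-y|\leq2\tau R$, whence
$$
F(D^2\varphi(x_0))+H(x_0,D\varphi(x_0))\leq-2(k-bR)\tau.
$$
It suffices to replace $k$ by $k-bR$ in the definition of $M$ and in \eqref{super}. The last paragraph of the proof of Theorem \ref{th1} then applies unchanged.
\end{proof}

The next statement is proved in \cite{BG} under the restriction $bR\leq k$, which turns out to be unnecessary.

\begin{theorem}
Let $\Omega=B_R(0)$, $b\geq0$, $\beta\leq-1$ and $\gamma>0$. Then no positive function is a viscosity supersolution of
$$
\Ppk(D^2u)-b|Du|+\delta(x)^\beta u^{-\gamma}=0\quad\text{in $\Omega$}.
$$
\end{theorem}

\begin{proof}
The test function in the proof of Theorem \ref{th2} satisfies $|D\varphi|\leq\tau R$. Hence \eqref{non} holds with $k+bR$ in place of $k$, and it is again false for small $\varepsilon$.
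\end{proof}

\end{document}
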